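\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\bigskip}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nd}{\overline{d}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{A spectral Erd\H{o}s-Stone theorem with parts of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq3$, $1\leq s\leq m$, $c>0$ and $c^{s}n\geq r^{10^{4}m}$. We show that every graph of order $n$ whose largest eigenvalue is at least
\[
\left(1-\frac{1}{r-1}+c\right)n
\]
has a complete $r$-partite subgraph with one part of size $s$, with $r-2$ parts of size $m$, and with one part larger than $r^{-2}\ee^{-20m}n$. Nothing else is required of $n$, and the regularity lemma is not used.

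A new construction shows that the dependence on $r$ is of the right form. It follows that for all $r\geq3$ and $2/n\leq c\leq1/(2r-2)$, the largest balanced complete $r$-partite subgraph that is forced has parts of size $\ln n/\ln(1/c)$, up to rounding and absolute constant factors.\medskip

\textbf{Keywords: }\textit{largest eigenvalue; complete multipartite subgraph; Erd\H{o}s-Stone theorem; Chv\'{a}tal-Szemer\'{e}di theorem}
\end{abstract}

Write $\mu(G)$ for the largest adjacency eigenvalue of a graph $G$, and $K_{r}(s_{1},\ldots,s_{r})$ for the complete $r$-partite graph whose parts have the indicated sizes. Nikiforov \cite{Nik09} proved that if $r\geq3$, $(c/r^{r})^{r}\ln n\geq1$, and a graph $G$ of order $n$ satisfies
\begin{equation}
\mu(G)\geq\left(1-\frac{1}{r-1}+c\right)n,\label{hyp}
\end{equation}
then $G$ contains a $K_{r}(s,\ldots,s,t)$ with $s=\lfloor(c/r^{r})^{r}\ln n\rfloor$ and $t>n^{1-c^{r-1}}$. He counted $r$-cliques by \cite{BoNi07} and then applied his blow-up theorem \cite{Nik08}. The recent sharpening of that theorem by Fox, Wigderson and Zhou \cite{FWZ26} gives, along the same route, a $K_{r}(s,\ldots,s)$ with $s\geq c^{1/2+o(1)}\ln n$ for fixed $r$ and large $n$.

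More is known under the stronger assumption $e(G)\geq(1-1/(r-1)+c)n^{2}/2$ of Erd\H{o}s and Stone \cite{ErSt46}. After the work in \cite{BoEr73} and \cite{BES76}, Chv\'{a}tal and Szemer\'{e}di \cite{ChSz81} found a $K_{r}(s,\ldots,s)$ with $s\geq\ln n/(500\ln(1/c))$; by \cite{BES76}, this is the right order when $c$ is small in terms of $r$. Bollob\'{a}s and Kohayakawa \cite{BoKo94} found a $K_{r}(s,m,\ldots,m,t)$ with $s$ of order $\ln n/(r\ln(1/c))$, $m$ of order $\ln n/\ln r$, and $t$ a power of $n$. Ishigami \cite{Ish02} proved their conjecture that the factor $r$ in $s$ can be dropped. He also showed that, as $c\rightarrow0$, the best constant in the Chv\'{a}tal-Szemer\'{e}di theorem is the same as in the bipartite case, where it lies between $1$ and $2$. Both \cite{ChSz81} and \cite{Ish02} rest on the regularity lemma, so they apply to fixed $r$ and $c$ and extremely large $n$; see the discussion in \cite{Nik11}.

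In this note we obtain bounds of this strength from (\ref{hyp}) alone, for all $n$, together with a much larger last part.

\begin{theorem}
\label{main}Let $r\geq3$ and $1\leq s\leq m$ be integers, let $c>0$, and suppose that
\[
c^{s}n\geq r^{10^{4}m}.
\]
Then every graph of order $n$ satisfying (\ref{hyp}) contains a $K_{r}(s,m,\ldots,m,t)$ with
\[
t>r^{-2}\ee^{-20m}n.
\]
\end{theorem}

The next theorem shows that both sides of the condition on $n$ have the right form. Part (a) is the familiar construction, as in \cite{BES76}. Part (b) appears to be new; it shows that the factor $\ln r$ in the bounds of \cite{BoKo94} and \cite{Ish02} cannot be removed.

\begin{theorem}
\label{upper}Let $r\geq3$, $1\leq s\leq m$ and $2/n\leq c\leq1/(2r-2)$. Suppose that
\[
\text{(a)}\quad c\leq\frac{n^{-1/s-1/m}}{4(r-1)^{2}}\qquad\text{or}\qquad\text{(b)}\quad m\geq\frac{120\ln n}{\ln r}.
\]
Then some graph of order $n$ with at least $(1-1/(r-1)+c)n^{2}/2$ edges contains no $K_{r}(s,m,\ldots,m)$.
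\end{theorem}

Let $g(n,r,c)$ be the largest $s\geq0$ such that (\ref{hyp}) forces a $K_{r}(s,\ldots,s)$. The two theorems determine its order of magnitude uniformly in all three variables.

\begin{corollary}
\label{order}If $r\geq3$ and $2/n\leq c\leq1/(2r-2)$, then
\[
\left\lfloor\frac{\ln n}{10001\ln(1/c)}\right\rfloor\leq\left\lfloor\frac{\ln n}{\ln(1/c)+10^{4}\ln r}\right\rfloor\leq g(n,r,c)<\frac{720\ln n}{\ln(1/c)}.
\]
The same bounds hold with the edge assumption in place of (\ref{hyp}).
\end{corollary}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] Theorem \ref{main} contains the theorem of \cite{Nik09}. Indeed, (\ref{hyp}) forces $c<1/2$, so $s=m=\lfloor(c/r^{r})^{r}\ln n\rfloor\geq1$ satisfies both $s(\ln(1/c)+10^{4}\ln r)\leq\ln n$ and $2\ln r+20s<c^{r-1}\ln n$.

\item[-] For $0<\gamma<1$, Theorem \ref{main} gives simultaneously
\[
m=\left\lfloor\frac{\gamma\ln n}{10^{4}\ln r}\right\rfloor,\quad s=\min\left\{m,\left\lfloor\frac{(1-\gamma)\ln n}{\ln(1/c)}\right\rfloor\right\},\quad t>r^{-2}n^{1-\gamma/(500\ln r)},
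\]
as soon as $s\geq1$. Here $c$ may be a negative power of $n$, and $r$ a small positive power. To our knowledge this is new even under the edge assumption.

\item[-] The leading constant in $s$ is exact. Fix $r$, and let $c\rightarrow0$, $c=n^{-o(1)}$ and $\ln n/\ln(1/c)\ll m\ll\ln n$. By Theorems \ref{main} and \ref{upper}(a), the largest $s$ for which (\ref{hyp}) forces a $K_{r}(s,m,\ldots,m)$ is $(1+o(1))\ln n/\ln(1/c)$.

\item[-] The exponential decay of $t$ in $m$ is unavoidable. In a random graph with edge probability $1-1/(3r-3)$, a given set of $(r-2)m$ vertices has at most $\ee^{-m/6}n$ common neighbors on average. In the range of Theorem \ref{main}, Chernoff's inequality shows that with high probability no such set has more than $6\ee^{-m/6}n$.

\item[-] We have not optimized the numerical constants. The coefficient of $\ln n$ in Corollary \ref{order} exceeds that of \cite{ChSz81} when $c\leq r^{-21}$. For larger $c$ it can be smaller, by a factor of at most about $20$.
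\end{itemize}

\subsubsection*{Proofs}

We first use the Perron vector to select a large subgraph with many edges and high minimum degree. In it we study a largest complete multipartite subgraph with parts of bounded size but with any number of parts. Treating all parts at once, instead of by induction on $r$, is what keeps the constants absolute. Either this subgraph suffices, or the graph is nearly $(r-1)$-partite; in the latter case we find two parts inside one class and add the others at random.

Several ingredients are classical. Sorting vertices by their neighborhoods in a small subgraph goes back to \cite{ErSt46} and \cite{BoEr73}. The exchange step in Lemma \ref{struct} is akin to an argument of Erd\H{o}s and Szemer\'{e}di \cite{ErSz72}, and the division into cases follows the stability method of Simonovits \cite{Sim68}.

Throughout, $r\geq3$ and $m\geq1$ are integers, and
\[
q=r-1,\qquad p=1-\frac{1}{q},\qquad\tau=\frac{1}{10^{4}q^{2}},\qquad\varepsilon=\frac{1}{q}+\tau,\qquad b=5m.
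\]
Let $\nd(v,A)$ be the number of vertices of $A$ not adjacent to $v$, counting $v$ itself if $v\in A$, and let $\nd(v)$ be this number for the whole vertex set. Two disjoint sets are \emph{joined} if all edges between them are present. Subgraphs need not be induced. We use freely that an $a$-set has at most $(\ee a/k)^{k}$ subsets of size at most $k$, where $1\leq k\leq a$.

We begin with two counting facts. The first is the argument of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n \cite{KST54}.

\begin{fact}
\label{kst}Let $P\neq\varnothing$ and $W$ be sets of vertices in a graph of order $N$, and let each vertex of $P$ have at least $\rho N>0$ neighbors in $W$. If $k=1$ or $\rho|P|\geq2k$, then some $k$ vertices of $P$ have at least $(\rho/2)^{k}N$ common neighbors in $W$.
\end{fact}

\begin{proof}
The case $k=1$ is clear. Otherwise, let $d_{w}$ be the number of neighbors of $w$ in $P$ if $w\in W$, and let $d_{w}=0$ if $w\notin W$. The mean of the $N$ numbers $d_{w}$ is at least $\rho|P|$, so by convexity
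\[
\sum_{w}\binom{d_{w}}{k}\geq N\binom{\rho|P|}{k}\geq N\left(\frac{\rho}{2}\right)^{k}\binom{|P|}{k}.
\]
Now average over the $k$-subsets of $P$.
\end{proof}

\begin{fact}
\label{sample}Let $B_{1},\ldots,B_{k}$ be disjoint $b$-sets. Suppose that every vertex of a set $W$ has at most $4m$ nonneighbors in each $B_{i}$ and at most $4am$ in their union. Then there are $m$-sets $B_{i}^{\prime}\subset B_{i}$ whose union has at least $\ee^{-3am}|W|$ common neighbors in $W$.
\end{fact}

\begin{proof}
The function $z\mapsto\ln\binom{5m-z}{m}$ is concave on $[0,4m]$ and vanishes at $4m$. Hence, on this interval,
\[
\binom{5m-z}{m}\Big/\binom{5m}{m}\geq\binom{5m}{m}^{-z/(4m)}\geq\ee^{-3z/4}.
\]
So if the sets $B_{i}^{\prime}$ are chosen uniformly and independently, each $w\in W$ is adjacent to all their vertices with probability at least $\ee^{-3am}$.
\end{proof}

The eigenvalue enters only through the following lemma.

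\begin{lemma}
\label{spec}If $cn\geq r^{100}$ and a graph $G$ of order $n$ satisfies (\ref{hyp}), then $G$ has an induced subgraph $H$ of order $N\geq n/(4\cdot10^{4}r)$ such that
\[
2e(H)\geq(p+c/8)N^{2}\qquad\text{and}\qquad\nd(v)\leq\varepsilon N\text{ in }H\text{ for all }v\in V(H).
\]
\end{lemma}

\begin{proof}
Let $\mu=\mu(G)$, so that $n/2\leq\mu<n$ and $c<1$. Let $(x_{v})$ be a nonnegative eigenvector to $\mu$ with $\sum x_{v}=1$. The eigenvalue equation gives $\mu x_{v}\leq1$. Form a random set $U$ by taking each vertex $v$ independently with probability $\mu x_{v}$. Then $\mathbb{E}|U|=\mu$, $\operatorname{Var}|U|\leq\mu$, and
\[
\mathbb{E}\,2e(U)=\mu^{3}\sum_{v}x_{v}^{2}\geq\mu^{3}/n\geq(p+c)\mu^{2}.
\]
Set $\theta=q\tau^{2}/4$ and
\[
f(U)=2e(U)-p|U|^{2}-\theta(|U|-\mu)^{2}.
\]
Since $p+\theta\leq1$, we have $\mathbb{E}f(U)\geq c\mu^{2}-\mu\geq cn^{2}/8$.

Now let $U$ maximize $f$, and put $H=G[U]$ and $N=|U|$. The bound on $e(H)$ is immediate. As $f(U)>0$, we have $\theta(N-\mu)^{2}\leq N^{2}/q$, that is, $|N-\mu|\leq2N/(q\tau)$. This gives $\mu\leq2\cdot10^{4}rN$, and hence the bound on $N$. It also gives $\theta|N-\mu|\leq\tau N/2$. Finally, for $v\in U$, the inequality $f(U)\geq f(U\setminus\{v\})$ reads
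\[
2d_{H}(v)\geq p(2N-1)+\theta\left(2(N-\mu)-1\right).
\]
Therefore $d_{H}(v)\geq pN-\tau N/2-1/2\geq(p-\tau)N$, as required.
\end{proof}

\begin{lemma}
\label{struct}Let $H$ be a graph of order $N\geq r^{9000m}$ with $\nd(v)\leq\varepsilon N$ for all $v$, and with no $K_{r}(b,\ldots,b)$. Then there are disjoint sets $A_{1},\ldots,A_{q}$, each of size at least $0.994N/q$, and numbers $\sigma_{i}\geq0$ with $\sigma_{1}+\cdots+\sigma_{q}\leq0.006$, having the following property. If $y_{j}(v)=\nd(v,A_{j})/|A_{j}|$, then
\[
y_{i}(v)>0.95\quad\text{and}\quad\sum_{j\neq i}y_{j}(v)\leq\sigma_{i}\qquad\text{for all }v\in A_{i}.
\]
\end{lemma}

\begin{proof}
Set $M=500b$, and note that $M\leq r^{8m}$ and $2/\tau\leq r^{12}$. Let $S$ be a largest set of vertices that can be split into any number of pairwise joined parts, each of size at most $M$. Merging two parts whenever both are smaller than $b$, we may assume that the parts are $S_{0},S_{1},\ldots,S_{k}$, where $0\leq|S_{0}|<b$ and $b\leq|S_{i}|\leq M$ for $i\geq1$. Since $H$ has no $K_{r}(b,\ldots,b)$, we have $k\leq q$, and so $|S|\leq qM+b\leq rM$.

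Call a vertex $v\notin S$ \emph{light} if $\nd(v,S)\leq1.4M$. Sort the light vertices into classes according to their neighborhoods in $S$. The number of classes is at most
\[
(\ee r/1.4)^{1.4M}\leq L,\qquad\text{where }L=r^{7000m}.
\]
Let $R$ be the union of $S$ and all classes with fewer than $M$ vertices. Then $|R|\leq rM+ML\leq\tau N$.

Every $v\notin R$ satisfies $\nd(v,S)\geq M$. Otherwise $v$ is light, and we could enlarge $S$ by deleting the nonneighbors of $v$ and adding $M$ vertices from the class of $v$ as a new part. Thus, if $h$ vertices outside $R$ are not light, then
\begin{equation}
(1-\tau)MN+0.4Mh\leq\sum_{v}\nd(v,S)=\sum_{u\in S}\nd(u)\leq\varepsilon N|S|.\label{count}
\end{equation}
We draw two conclusions from (\ref{count}). First,
\[
|S|\geq(1-\tau)M/\varepsilon\geq qM(1-\tau-q\tau)\geq qM-b.
\]
Hence $k=q$ and $|S_{i}|\geq M-2b$ for $1\leq i\leq q$. Second, since $|S|\leq(q+0.002)M$,
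\[
h\leq2.5(\tau+q\tau+0.002\varepsilon)N\leq0.0054N/q.
\]

A light vertex $v\notin R$ has fewer than $b$ neighbors in some $S_{i}$ with $i\geq1$, for otherwise its class and its neighbors in $S_{1},\ldots,S_{q}$ would contain a $K_{r}(b,\ldots,b)$. Choose such an $i$ and put $v$ into a set $D_{i}$. A vertex of $D_{i}$ has more than $M-3b$ nonneighbors in $S_{i}$, and so fewer than $0.4M+3b$ in $S\setminus S_{i}$. Consequently, any two vertices of $D_{i}$ have at least
\begin{equation}
M-2b-2(0.4M+3b)\geq b\label{common}
\end{equation}
common neighbors in each $S_{j}$ with $1\leq j\leq q$, $j\neq i$.

We claim that fewer than $2bL/\tau$ vertices of $D_{i}$ have $\tau N$ or more neighbors in $D_{i}$. If not, at least $2b/\tau$ such vertices lie in one class. By Fact \ref{kst}, some $b$ of them have at least $(\tau/2)^{b}N\geq bL$ common neighbors in $D_{i}$, and $b$ of these neighbors again lie in one class. By (\ref{common}), these two $b$-sets extend to a $K_{r}(b,\ldots,b)$ with the remaining $q-1$ parts in $S$. This contradiction proves the claim.

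Let $A_{i}$ consist of the vertices of $D_{i}$ with fewer than $\tau N$ neighbors in $D_{i}$. Since $2qbL/\tau\leq\tau N$,
\[
\sum_{i}|A_{i}|\geq N-2\tau N-h\geq N-0.0055N/q.
\]
Put $a_{i}=(\varepsilon+\tau)N-|A_{i}|$. Every vertex of $A_{i}$ has at most $a_{i}$ nonneighbors outside $A_{i}$. In particular $a_{i}\geq0$, which is also true if $A_{i}$ is empty. Moreover,
\[
\sum_{i}a_{i}\leq2q\tau N+0.0055N/q=0.0057N/q.
\]
Hence $|A_{i}|\geq N/q-a_{i}\geq0.994N/q$, and we may take $\sigma_{i}=a_{i}q/(0.994N)$. Finally, $y_{i}(v)\geq1-\tau N/|A_{i}|>0.95$ for $v\in A_{i}$.
\end{proof}

The last lemma attaches new parts to a small set, at the price of a random portion of that set.

\begin{lemma}
\label{extend}In the setting of Lemma \ref{struct}, let $J\subset\{1,\ldots,q\}$, and let $F$ be a set of at most $100b$ vertices, disjoint from $A_{j}$ for all $j\in J$. Choose vertices $w_{j}\in A_{j}$, $j\in J$, uniformly and independently, and let $F^{\ast}$ be the set of their common neighbors in $F$. Then with probability at least $0.98$ there are $b$-sets $B_{j}\subset A_{j}$, $j\in J$, which are joined to each other and to $F^{\ast}$.
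\end{lemma}

\begin{proof}
We go through $J$ in increasing order and maintain a set $Z$, starting with $Z=F$. At step $j$, sort the vertices of $A_{j}$ into classes by their neighborhoods in the current $Z$. If the class of $w_{j}$ has at least $2b$ vertices, let $C_{j}$ be the first $2b$ of them in some fixed order; otherwise let $C_{j}=\varnothing$. Delete from $Z$ the nonneighbors of $w_{j}$, and then add $C_{j}$. At the end $Z\cap F=F^{\ast}$, and the sets $Z\cap C_{j}$ are joined to each other and to $F^{\ast}$.

The set $C_{j}$ does not depend on the later choices, so each of its vertices is subsequently deleted with conditional probability at most $\sigma_{j}$. The expected number of vertices deleted from $\bigcup C_{j}$ is therefore at most $0.012b$. So with probability at least $0.988$, at most $b$ of them are deleted.

Call step $j$ \emph{bad} if $C_{j}=\varnothing$ although $w_{j}$ has at most $b$ nonneighbors in $Z\setminus F$ at that step. As $|Z\setminus F|\leq2qb$, at most $2^{100b}(2\ee q)^{b}\leq r^{103b}$ classes have so few nonneighbors there. Hence the probability that some step is bad is at most
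\[
q\cdot\frac{2b\,r^{103b}}{0.994N/q}<0.001.
\]
If no step is bad and at most $b$ vertices are deleted from $\bigcup C_{j}$, then every $C_{j}$ has size $2b$ and keeps at least $b$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $c<1$, we have $cn\geq c^{s}n\geq r^{10^{4}m}$. Take $H$ and $N$ from Lemma \ref{spec}; from now on we work in $H$. We have
\begin{equation}
c^{s}N\geq r^{9000m}.\label{large}
\end{equation}
It suffices to find a $K_{r}(s,m,\ldots,m,t)$ with
\begin{equation}
t\geq\frac{\ee^{-6m}N}{20r},\label{goal}
\end{equation}
because $N\geq n/(4\cdot10^{4}r)$ and $8\cdot10^{5}<\ee^{14}$.\medskip

\emph{Case 1: $H$ contains a $K_{r}(b,\ldots,b)$.} On average, a vertex has at most $r\varepsilon b\leq1.501b$ nonneighbors in this subgraph. So at least $N/20$ vertices have at most $1.6b=8m$ nonneighbors in it. Each of them has more than $4m$ nonneighbors in at most one part. Thus we can discard one part so that at least $N/(20r)$ of these vertices have at most $4m$ nonneighbors in each remaining part. Fact \ref{sample} with $a=2$ gives a $K_{r}(m,\ldots,m,t)$ satisfying (\ref{goal}).\medskip

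\emph{Case 2: $H$ contains no $K_{r}(b,\ldots,b)$.} Apply Lemma \ref{struct}. Every vertex $v$ satisfies
\[
\sum_{j=1}^{q}y_{j}(v)\leq\frac{q\varepsilon}{0.994}<1.01.
\]
Let $V_{i}=\{v:y_{i}(v)>0.95\}$, and let $X$ be the set of vertices in no $V_{i}$. The sets $V_{i}$ are disjoint, $A_{i}\subset V_{i}$, and
\begin{equation}
\sum_{j\neq i}y_{j}(v)<0.06\qquad\text{for all }v\in V_{i}.\label{miss}
\end{equation}

First we show that $|X|<100b$. If not, apply Lemma \ref{extend} to a set $F\subset X$ of size $100b$, with $J=\{1,\ldots,q\}$. By concavity of the logarithm, $1-y\geq20^{-y/0.95}$ for $0\leq y\leq0.95$. So a vertex $v\in F$ lies in $F^{\ast}$ with probability
\[
\prod_{j=1}^{q}(1-y_{j}(v))\geq20^{-1.01/0.95}>0.04.
\]
Thus $\mathbb{E}|F^{\ast}|\geq4b$, and $|F^{\ast}|\geq b$ with probability at least $0.03$. Since $0.03+0.98>1$, some outcome gives a $K_{r}(b,\ldots,b)$, a contradiction.

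Next we locate the surplus edges. For $v\in V_{i}$, let $\inn(v)$ be the number of neighbors of $v$ in $V_{i}$, and let $\out(v)$ be the number of its nonneighbors in $\bigcup_{j\neq i}V_{j}$. By (\ref{large}), $|X|\leq cN/32$, so $2e(H-X)\geq(p+c/16)N^{2}$. The complete $q$-partite graph on $V_{1},\ldots,V_{q}$ has at most $pN^{2}/2$ edges. Therefore
\[
\sum_{v\notin X}\left(\inn(v)-\out(v)\right)\geq cN^{2}/16,
\]
and at least $cN/32$ vertices satisfy $\inn(v)-\out(v)\geq cN/32$. For some integer $\nu\geq0$, at least a fraction $2^{-\nu-1}$ of them satisfy
\[
\rho N\leq\inn(v)<2\rho N,\qquad\text{where }\rho=2^{\nu}c/32\leq1.
\]
At least a fraction $1/q$ of the latter vertices lie in a single $V_{i}$. Fix this $i$, and let $P$ be the set of those lying in $V_{i}$. Then
\begin{equation}
\rho|P|\geq2^{-11}c^{2}N/q.\label{pool}
\end{equation}
Set $\omega=\min\{0.06,3q\rho\}$. Every $v\in P$ has $\out(v)<2\rho N$, so, using also (\ref{miss}),
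\begin{equation}
\sum_{j\neq i}y_{j}(v)\leq\omega\qquad\text{for all }v\in P.\label{omega}
\end{equation}

We now find two parts inside $V_{i}$, with some spare vertices in the first. Put
\[
u=\lfloor12\omega s\rfloor,\qquad k=s+2u\leq3s.
\]
If $s=1$, then $k=1$. If $s\geq2$, then $\rho|P|\geq2k$ by (\ref{large}) and (\ref{pool}). By Fact \ref{kst}, some $k$-set $P_{0}\subset P$ has at least $(\rho/2)^{k}N$ common neighbors in $V_{i}$. The spare vertices cost little: since $\rho\geq\omega/(3q)$ and $\omega^{\omega}\geq\ee^{-1/\ee}$,
\[
\rho^{2u}\geq\left(\frac{\omega}{3q}\right)^{24\omega s}\geq\ee^{-9s}(3q)^{-2s}\geq r^{-13s}.
\]
Hence, by (\ref{large}),
\[
(\rho/2)^{k}N\geq8^{-s}(c/32)^{s}r^{-13s}N\geq r^{-19s}c^{s}N\geq2b.
\]
Choose a $2b$-set $T_{0}\subset V_{i}$ joined to $P_{0}$.

Fix an index $\ell\neq i$ and apply Lemma \ref{extend} with $F=P_{0}\cup T_{0}$ and $J=\{1,\ldots,q\}\setminus\{i,\ell\}$, which is empty if $q=2$. By (\ref{omega}),
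\[
\mathbb{E}|P_{0}\setminus F^{\ast}|\leq3\omega s<(u+1)/4,
\]
so $|P_{0}\setminus F^{\ast}|>u$ with probability less than $1/4$. By (\ref{miss}), $|T_{0}\setminus F^{\ast}|>b$ with probability at most $0.12$. As $0.25+0.12+0.02<1$, there exist pairwise joined sets
\[
P_{1}\subset P_{0},\qquad T_{1}\subset T_{0},\qquad B_{j}\subset A_{j}\quad(j\in J),
\]
with $|P_{1}|\geq s+u$ and $|T_{1}|=|B_{j}|=b$.

The last part will lie in $A_{\ell}$. Let $w$ be a uniformly random vertex of $A_{\ell}$, and let $B=T_{1}\cup\bigcup_{j\in J}B_{j}$. By (\ref{omega}), (\ref{miss}) and Lemma \ref{struct},
\[
\mathbb{E}\,\nd(w,P_{1})\leq3\omega s<(u+1)/4,\qquad\mathbb{E}\,\nd(w,B)\leq0.066b.
\]
So with probability at least $1-0.25-0.1$ we have both $\nd(w,P_{1})\leq u$ and $\nd(w,B)\leq0.8b=4m$. Thus at least $N/(3q)$ vertices of $A_{\ell}$ have $s$ or more neighbors in $P_{1}$ and at most $4m$ nonneighbors in $B$. Since $P_{1}$ has at most $8^{m}$ subsets, some $s$-subset of $P_{1}$ is joined to at least $8^{-m}N/(3q)$ of these vertices. Apply Fact \ref{sample} with $a=1$ to them and to the $r-2$ sets $T_{1}$ and $B_{j}$. We obtain a $K_{r}(s,m,\ldots,m,t)$ with $t\geq8^{-m}\ee^{-3m}N/(3q)$, which implies (\ref{goal}).
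\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Note that $n\geq2/c\geq4q$.

(a) Let $N=\lceil n/q\rceil$ and $\pi=n^{-1/s-1/m}$. In a random graph of order $N$ with edge probability $\pi$, the expected number of copies of $K_{2}(s,m)$ is at most $N^{s+m}\pi^{sm}\leq1$. Deleting an edge from each copy, we obtain a $K_{2}(s,m)$-free graph of order $N$ with at least $\pi\binom{N}{2}-1$ edges. Place it in a largest class of the $q$-partite Tur\'{a}n graph of order $n$, which has at least $pn^{2}/2-q/8$ edges. The resulting graph $G$ satisfies
\[
2e(G)\geq pn^{2}-\frac{q}{4}+\frac{\pi n^{2}}{2q^{2}}-2\geq(p+2c)n^{2}-\frac{q}{4}-2\geq(p+c)n^{2}.
\]
Each of the other $q-1$ classes is independent, and so meets at most one part of a $K_{r}(s,m,\ldots,m)$. Two parts would thus lie in the modified class, which is impossible.\medskip

(b) Let $k=\lceil2\ln n/\ln q\rceil$ and $Q=8qk$. Then $q^{k}\geq n^{2}$ and
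\[
k\leq\frac{3\ln n}{\ln q}\leq\frac{5\ln n}{\ln r}\leq\frac{m}{24},
\]
so $Q\leq qm/3$. Assign to each of $n$ vertices, independently, a uniformly random word of length $k$ over an alphabet of $Q$ letters. Let two vertices be adjacent in $G$ if their words differ in every position.

Two distinct vertices are nonadjacent with probability at most $k/Q=1/(8q)$. By Markov's inequality, with probability at least $1/2$,
\[
2e(G)\geq n^{2}-n-\frac{n^{2}}{4q}\geq\left(1-\frac{1}{2q}\right)n^{2}\geq(p+c)n^{2}.
\]

Fix disjoint $m$-sets of vertices $B_{1},\ldots,B_{q}$. If they are pairwise joined, then in each position different sets use disjoint sets of letters. So for each position there is a map $\chi$ from the alphabet to $\{1,\ldots,q\}$ that, for every $i$, sends to $i$ all letters used there by $B_{i}$. For a given position and a given $\chi$, this happens with probability
\[
\prod_{i=1}^{q}\left(\frac{|\chi^{-1}(i)|}{Q}\right)^{m}\leq q^{-qm},
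\]
by the AM-GM inequality. There are $q^{Q}$ maps $\chi$, and the positions are independent. Hence $G$ contains a $K_{q}(m,\ldots,m)$ with probability at most
\[
n^{qm}q^{k(Q-qm)}\leq n^{qm}q^{-2kqm/3}\leq n^{-qm/3}<\frac{1}{2}.
\]
Some outcome therefore has enough edges and no $K_{r-1}(m,\ldots,m)$, and so no $K_{r}(s,m,\ldots,m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
The first inequality holds because $1/c\geq r$. The second is Theorem \ref{main} with $s=m$, since the hypothesis of that theorem ensures $t\geq m$.

For the third, let $s=m\geq720\ln n/\ln(1/c)$. If $c\geq r^{-6}$, then Theorem \ref{upper}(b) applies. If $c<r^{-6}$, then
\[
4q^{2}c\leq r^{3}c<c^{1/2}\leq n^{-2/s},
\]
and Theorem \ref{upper}(a) applies. Since $\mu(G)\geq2e(G)/n$, all three inequalities hold under either assumption.
\end{proof}

\subsubsection*{Concluding remark}

Theorem \ref{main} can be read as a multipartite K\H{o}v\'{a}ri-S\'{o}s-Tur\'{a}n inequality, valid for every $n$: if $s\leq m$ and a graph $G$ of order $n$ has no $K_{r}(s,m,\ldots,m)$, then
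\[
\mu(G)<\left(1-\frac{1}{r-1}\right)n+r^{10^{4}m/s}\,n^{1-1/s}.
\]
For the bipartite counterpart see \cite{BaGu09}. It would be interesting to have equally precise results under the weaker assumption $\mu(G)^{2}\geq(1-1/(r-1)+c)\,2e(G)$, for which Li, Liu and Zhang \cite{LLZ25} proved the qualitative theorem.

\begin{thebibliography}{99}

\bibitem{BaGu09}L. Babai, B. Guiduli, Spectral extrema for graphs: the Zarankiewicz problem, \emph{Electron. J. Combin.} \textbf{16} (2009), R123.

\bibitem{BoEr73}B. Bollob\'{a}s, P. Erd\H{o}s, On the structure of edge graphs, \emph{Bull. London Math. Soc.} \textbf{5} (1973), 317--321.

\bibitem{BES76}B. Bollob\'{a}s, P. Erd\H{o}s, M. Simonovits, On the structure of edge graphs II, \emph{J. London Math. Soc.} \textbf{12} (1976), 219--224.

\bibitem{BoKo94}B. Bollob\'{a}s, Y. Kohayakawa, An extension of the Erd\H{o}s-Stone theorem, \emph{Combinatorica} \textbf{14} (1994), 279--286.

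\bibitem{BoNi07}B. Bollob\'{a}s, V. Nikiforov, Cliques and the spectral radius, \emph{J. Combin. Theory Ser. B} \textbf{97} (2007), 859--865.

\bibitem{ChSz81}V. Chv\'{a}tal, E. Szemer\'{e}di, On the Erd\H{o}s-Stone theorem, \emph{J. London Math. Soc.} \textbf{23} (1981), 207--214.

\bibitem{ErSt46}P. Erd\H{o}s, A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} \textbf{52} (1946), 1087--1091.

\bibitem{ErSz72}P. Erd\H{o}s, E. Szemer\'{e}di, On a Ramsey type theorem, \emph{Period. Math. Hungar.} \textbf{2} (1972), 295--299.

\bibitem{FWZ26}J. Fox, Y. Wigderson, Y. Zhou, Finding blowups one vertex at a time, arXiv:2605.23301.

\bibitem{Ish02}Y. Ishigami, Proof of a conjecture of Bollob\'{a}s and Kohayakawa on the Erd\H{o}s-Stone theorem, \emph{J. Combin. Theory Ser. B} \textbf{85} (2002), 222--254.

\bibitem{KST54}T. K\H{o}v\'{a}ri, V. T. S\'{o}s, P. Tur\'{a}n, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

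\bibitem{LLZ25}Y. Li, H. Liu, S. Zhang, An edge-spectral Erd\H{o}s-Stone-Simonovits theorem and its stability, arXiv:2508.15271.

\bibitem{Nik08}V. Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. London Math. Soc.} \textbf{40} (2008), 23--25.

\bibitem{Nik09}V. Nikiforov, A spectral Erd\H{o}s-Stone-Bollob\'{a}s theorem, \emph{Combin. Probab. Comput.} \textbf{18} (2009), 455--458.

\bibitem{Nik11}V. Nikiforov, Some new results in extremal graph theory, arXiv:1107.1121.

\bibitem{Sim68}M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 279--319.

\end{thebibliography}

\end{document}
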